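# A Sharp Tolerance Threshold for Recurrences in Fermi–Pasta–Ulam–Tsingou Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract:** Simulations indicate that manufacturing tolerances destroy Fermi–Pasta–Ulam–Tsingou (FPUT) recurrences and that large arrays are the most fragile. We prove this effect and find the critical tolerance. For $N$ oscillators with coupling strength $\alpha$ and relative variability $\sigma$, the transfer of energy out of the first mode is controlled by $\sigma\sqrt N/\alpha$. When this parameter is small, the array behaves like an ideal one. When it is of order one, the mode energies converge to those of a Korteweg–de Vries equation with Gaussian random dispersion. When it is large, the energy stays in the first mode, and the peak leakage into the second mode obeys an explicit law. In the classical scaling $\alpha\sim1/N$, the probability of a recurrence falls from one to zero at $\sigma\sim N^{-3/2}$.

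**Main Text:**

Fermi, Pasta, Ulam, and Tsingou found that energy placed in the lowest mode of a nonlinear chain leaves that mode and then almost entirely returns *(1)*. The standard explanation is that long waves obey the integrable Korteweg–de Vries (KdV) equation *(2)*. For identical oscillators, this approximation is rigorous *(3)*, and the first stage of the transfer is described by the Burgers equation *(4)*.

Nelson, Porter, and Choubey *(5)* simulated arrays whose components have random tolerances. Recurrences deteriorated as either the tolerance or the size of the array increased. Later work studied this breakdown with two-mode approximations *(6)*, mitigated it by reordering oscillators *(7)*, and observed it in diatomic chains *(8)*. These studies are numerical or formal. Rigorous long-wave results for random infinite chains give a wave equation, or give KdV for specially correlated masses *(9)*. We know of no earlier proof of a tolerance threshold for recurrence.

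The mechanism is a random detuning of the harmonics, and this idea has precedents. Ivanchenko *(10)* formally computed the disorder-induced frequency shifts in the FPUT-$\beta$ chain and their effect on periodic orbits. The scale $N^{-3/2}$ appears in his calculation. In acoustics, Majda, Rosales, and Schonbek *(11)* studied Burgers equations with a convolution term that comes from an inhomogeneous background. Our limit equation is a random relative of theirs. Our proofs, which are in the Supplementary Materials, adapt the filtering of fast oscillations *(12)* and the relative-energy method *(13)*.

**Method**

We study the array

$$\ddot x_j=F_j-F_{j-1},\qquad F_j=r_j+\alpha g_jr_j^2,\qquad r_j=t_{j+1}x_{j+1}-t_jx_j,\tag{1}$$

where $1\le j\le N$ and $x_0=x_{N+1}=0$. With $g_j=1$, this is the main model of *(5)*. With $t_j=1$, it is their asymmetric model with tolerance in only the nonlinear terms. In the variables $y_j=t_jx_j$, it is a chain with masses $m_j=1/t_j$.

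We fix a constant $C_0$ and make the following assumptions.

- The $m_j\in[\frac12,2]$ are independent and identically distributed (i.i.d.), with mean 1, standard deviation $\sigma$, and $|m_j-1|\le C_0\sigma$.
- The $g_j\in[0,2]$ are i.i.d. with mean 1.
- The coupling satisfies $1/(C_0N)\le\alpha\le C_0$.

Both distributions and $\alpha$ may depend on $N$, and all limits are as $N\to\infty$. A common factor in the $t_j$ can be absorbed into $\alpha$ and the time unit, so the clipped Gaussian tolerances of *(5)* are included.

Let $L=N+1$ and $h=\pi/L$. We define a slow time, a dispersion parameter, and a disorder parameter by

$$\tau=\frac{\alpha h^2t}{2},\qquad \kappa=\frac{\pi}{12\alpha L},\qquad \lambda=\frac{\sigma\sqrt L}{\sqrt2\,\pi\alpha}.\tag{2}$$

Let $e_k(\tau)$ be the usual harmonic energy in the $k$th sine mode of $x$, divided by $E_*=\pi^2/(4L)$.

We call an initial condition *admissible* if it is close in energy to the first sine mode:

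$$\frac1{E_*}\sum_j\Big[\big(r_j-h\cos((j+\tfrac12)h)\big)^2+\dot y_j^2\Big]\to0\quad\text{in probability}.$$

The following three initial conditions start from rest.

- **(I)** $x_j=\sin(jh)$, as in *(5)*. This is admissible if $\sigma N\to0$.
- **(II)** $y_j=\sin(jh)$. This is always admissible.
- **(III)** $y$ is the first normal mode of the heterogeneous array, as in *(7)*, normalized by $\frac2L\sum m_jy_j^2=1$ and $y_j>0$. This is always admissible.

For (I), the admissible range contains the whole transition at $\lambda\sim1$ whenever $\alpha\sqrt N\to0$.

**How tolerance changes the flow of energy**

Let $\xi_1,\xi_2,\dots$ be independent standard normal variables, and define $\Xi e^{ik\theta}=\xi_{|k|}e^{ik\theta}$ for $k\neq0$.

**Theorem 1 (critical limit).** *Suppose that the initial condition is admissible, $\kappa\to\kappa_0$, and $\lambda\to\lambda_0<\infty$. Let $w=\operatorname{Re}\sum_{k\ge1}b_k(\tau)e^{ik\theta}$ solve*

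$$w_\tau+ww_\theta+\kappa_0w_{\theta\theta\theta}+\lambda_0\,\Xi w_\theta=0,\qquad w(\theta,0)=\cos\theta.\tag{3}$$

*For every $K$, the functions $(e_1,\dots,e_K)$ converge in distribution to $(|b_1|^2,\dots,|b_K|^2)$ in the uniform norm on $[0,T]$. Here $T$ is arbitrary if $\kappa_0>0$, any $T<1$ is allowed if $\kappa_0=\lambda_0=0$, and $T=0.3$ is allowed in all cases.*

For large $\lambda$, we use the normal modes of the heterogeneous array. Denote their frequencies by $h\omega_1<h\omega_2<\cdots$ and their harmonic energies by $E_*\tilde e_k$. Set

$$\ell=\sum_{k\ge2}\tilde e_k,\qquad d=\frac{2(\omega_2-2\omega_1)}{\alpha h}.$$

**Theorem 2 (suppression of transfer).** *Suppose that the initial condition is admissible and $\lambda\to\infty$. Then $d/\lambda$ converges in distribution to $2\sqrt2\,\xi_1$.*

*(a) There is an absolute constant $C$ such that, with probability tending to one,*

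$$\ell(\tau)\le C\big(\ell(0)+d^{-2}\big)e^{C\tau}\quad\text{for all }\tau\ge0.\tag{4}$$

*Hence $e_1\to1$ in probability, uniformly up to the diverging time $\tau=(2C)^{-1}\log[1/(\ell(0)+\lambda^{-2})]$.*

*(b) If also $\lambda^2\ell(0)\to0$ in probability, then for each fixed $T>0$,*

$$\lambda^2\sup_{\tau\le T}\Big|\tilde e_2(\tau)-\frac{\sin^2(d\tau/2)}{d^2}\Big|\to0\quad\text{in probability}.$$

*In particular,*

$$\frac{4\sigma^2L}{\pi^2\alpha^2}\max_{\tau\le T}\tilde e_2(\tau)\to\frac1{\xi_1^2}\quad\text{in distribution}.\tag{5}$$

Part (b) shows that the order $d^{-2}$ in Eqn. 4 is sharp. Its extra hypothesis always holds for (III). It holds for (II) if $\sigma^2/\alpha\to0$ and for (I) if $\sigma^4N^3/\alpha^2\to0$.

**Dependence on the number of oscillators**

Say that a *$(\rho,\delta)$-recurrence* occurs by time $T$ if $e_1(\tau_1)<1-\rho$ and $e_1(\tau_2)>1-\delta$ for some $0<\tau_1<\tau_2\le T$.

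**Corollary (threshold).** *Suppose that the initial condition is admissible and $\alpha N\to a_0\in(0,\infty)$. There is a $\rho>0$, depending only on $a_0$, with the following property. For each $\delta\in(0,\rho)$ and each sufficiently large fixed $T$, the probability $p_N$ of a $(\rho,\delta)$-recurrence by time $T$ satisfies:*

1. *$p_N\to1$ if $\sigma N^{3/2}\to0$;*
2. *$0<\liminf p_N\le\limsup p_N<1$ if $\sigma N^{3/2}$ has a finite positive limit;*
3. *$p_N\to0$ if $\sigma N^{3/2}\to\infty$.*

The second case accounts for the differences that *(5)* found between samples with the same tolerance.

For fixed $\alpha$, the threshold for energy transfer is $\sigma\sim N^{-1/2}$ for (II) and (III). Below it, Eqn. 3 is the Burgers equation, whose classical solution gives

$$e_k\to\left(\frac{2J_k(k\tau)}{k\tau}\right)^2\qquad(\tau<1),$$

where $J_k$ is a Bessel function. The first mode thus loses more than 22% of its energy as $\tau$ approaches 1. Above the threshold, the loss tends to zero. If $\sigma>0$ is also fixed, the loss stays negligible up to times $t$ of order $N^2\log N$.

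As an indication of scale, take $N=64$ and $\alpha=0.25$. The ideal array has $|d|\approx6\kappa\approx0.10$. Tolerances of ±1%, ±5%, and ±10% add a random term to $d$ with standard deviation $2\sqrt2\lambda\approx0.07$, $0.34$, and $0.68$, respectively. This is consistent with the onset of degradation near ±1% in *(5)*.

**Linear versus nonlinear tolerances**

The distribution of the $g_j$ appears in none of the limits. If $t_j=1$, then $\lambda=0$, and the first case of the Corollary applies even when the nonlinear coefficients vary by ±100%. This proves, for large arrays, the unexpected observation in *(5)* that purely nonlinear tolerance hardly affects the asymmetric model.

**Large tolerances and the sinusoidal initial condition**

Initial condition (I) gives the bonds random strains of size $\sigma$. Their short-wave energy exerts a nonuniform pressure, which gives a second route to breakdown.

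**Theorem 3.** *Fix $\alpha$, let $g_j=1$, and use (I). Suppose that $\sigma\sqrt N\to\infty$. There are $c,K>0$, depending only on $\alpha$ and $C_0$, such that with probability tending to one, at some time $t\le L$,*

$$\alpha\max_j|r_j|\ge c\qquad\text{or}\qquad\sum_{k\le K}e_k\ge c\,\sigma^4N^2.$$

If $\sigma$ is small, neither alternative holds initially. In the ideal array, $\max_j|r_j|=O(N^{-1/2})$ and $\sum_ke_k=1+o(1)$ for all time. The ideal behavior is therefore lost within one period of the first mode. This covers the setting of *(5)* in which $\alpha$ and the tolerance are fixed while $N$ grows.

**Conclusions and Discussion**

Tolerances shift the low frequencies by independent relative amounts of order $\sigma/\sqrt N$, whereas the nonlinear coupling has relative strength $\alpha/N$. Their ratio sets the critical tolerance $\sigma\sim\alpha/\sqrt N$.

The results have limits. They are asymptotic in $N$ and concern finite time windows. When $\alpha N\to\infty$, they locate the threshold for the departure of energy from the first mode. They do not reach the much later return, which may be spoiled by smaller tolerances. For (I) at fixed $\alpha$, the range $N^{-1}\lesssim\sigma\lesssim N^{-1/2}$ remains open. We also do not treat the non-Hamiltonian variants in *(5)*.

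# Supplementary Materials

Constants $C$ are independent of $N$. Unless stated otherwise, they may depend on $C_0$, $T$, and fixed mode numbers.

**S1. Scaled variables**

Put $s=ht$ and $\mu=\alpha h$, so that $\tau=\mu s/2$. From here on, a prime denotes $d/ds$ and a dot denotes $d/d\tau$. Define

$$(Dy)_j=\frac{y_{j+1}-y_j}{h},\qquad u=Dy,\qquad v=y',\qquad\langle p,q\rangle=\frac2L\sum_{j=0}^Np_jq_j.$$

Products of vectors are componentwise. We will repeatedly use $\|p\|_\infty\le\sqrt{L/2}\,\|p\|$ and $\mu\sqrt L\to0$. Eqn. 1 becomes

$$mv'=-D^*(u+\mu gu^2).$$

Let $D^*D\phi_k=\omega_k^2m\phi_k$ with $\langle m\phi_k,\phi_l\rangle=\delta_{kl}$. The vectors $\psi_k=D\phi_k/\omega_k$ are orthonormal. Set

$$z_k=\omega_k\langle m\phi_k,y\rangle+i\langle m\phi_k,v\rangle.$$

Then $u=\sum_k(\operatorname{Re}z_k)\psi_k$, $\tilde e_k=|z_k|^2$, and

$$z_k'=-i\omega_kz_k-i\mu\omega_kf_k,\qquad f_k=\langle\psi_k,gu^2\rangle.\tag{S1}$$

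Norms of mode sequences are $\ell^2$ norms. The energy $\|z\|^2+\frac{2\mu}3\langle g,u^3\rangle$ is conserved, and its cubic part is at most $\mu\sqrt L\|z\|^3$ in modulus. By continuity, if $\|z(0)\|\to1$, then the solution is global for large $N$ and

$$\sup_{s\ge0}\big|\|z(s)\|^2-1\big|\to0.\tag{S2}$$

**S2. The linear spectrum**

The ideal array has

$$\omega_k^0=\tfrac2h\sin\tfrac{kh}2,\qquad\phi^0_{k,j}=\sin(kjh),\qquad\psi^0_{k,j}=\cos(k(j+\tfrac12)h).$$

Let $W=\max_n|\frac2L\sum_{j\le n}(m_j-1)|$, and define $W_g$ in the same way from $g$. Write $\Gamma_{kln}=\langle g,\psi_k\psi_l\psi_n\rangle$.

**Lemma 1.** *Suppose that $W,W_g\to0$. For fixed $k,l,n$ and a suitable choice of signs,*

$$\omega_k=\omega_k^0\Big(1-\tfrac12\langle m-1,(\phi_k^0)^2\rangle\Big)+O(W^2),$$

$$\|\phi_k-\phi_k^0\|+\|\psi_k-\psi_k^0\|=O(W),\qquad\|\psi_k-\psi_k^0\|_\infty\to0.$$

*Moreover, $\Gamma_{kln}\to\frac12$ if one index is the sum of the other two, and $\Gamma_{kln}\to0$ otherwise.*

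*Proof.* Give the vectors that vanish at both ends the norm $\|D\phi\|$. On this space, the quadratic forms $\langle m\phi,\phi\rangle$ and $\langle\phi,\phi\rangle$ have eigenvalues $\omega_k^{-2}$ and $(\omega_k^0)^{-2}$. Summation by parts gives

$$|\langle m-1,\phi^2\rangle|\le W\sum_j|\phi_{j+1}^2-\phi_j^2|\le CW\|D\phi\|^2.$$

For fixed $k$, the eigenvalue $(\omega_k^0)^{-2}$ is simple and is separated from the others uniformly in $N$. First-order perturbation theory for symmetric matrices therefore gives the eigenvalue formula and the $O(W)$ bounds.

Next, $\psi_{k,j}-\psi_{k,j-1}=-h\omega_km_j\phi_{k,j}=O(h)$. Thus $\psi_k$ is uniformly Lipschitz in $jh$, and its convergence is uniform.

Another summation by parts replaces $g$ by 1 in $\Gamma_{kln}$, with error $O(W_g)$. The limit is $\frac2\pi\int_0^\pi\cos k\theta\cos l\theta\cos n\theta\,d\theta$. ∎

Because $x=my$, we have $\sqrt{e_k}=|\omega_k^0\langle m\phi_k^0,y\rangle+i\langle m\phi_k^0,v\rangle|$. Lemma 1 gives

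$$\big|\sqrt{e_k}-|z_k|\big|\le CW\|z\|.\tag{S3}$$

It also shows that admissibility means $z(0)\to(1,0,0,\dots)$ in $\ell^2$. For (I), (II), and (III), respectively, $\ell(0)$ is $O(\sigma^2N^2)$, $O(W^2)$, and $0$. The first bound uses $\|D((1/m-1)\phi_1^0)\|\le C\sigma/h$.

By Kolmogorov's maximal inequality, $W=O_P(\sigma/\sqrt L)$ and $W_g=O_P(1/\sqrt L)$. The Lindeberg central limit theorem shows that the variables

$$\xi_k^N=\sqrt{\frac2L}\sum_j\frac{m_j-1}{\sigma}\cos(2kjh)$$

converge jointly in distribution to the $\xi_k$, because their covariances tend to $\delta_{kl}$. Insert $\sin^2\theta=(1-\cos2\theta)/2$ into Lemma 1 and use $W/\mu=O_P(\lambda)$. This gives

$$d_k^N:=\frac{2(\omega_k-k\omega_1)}\mu=-\kappa(k^3-k)(1+O(h^2))+\lambda\big[k(\xi_k^N-\xi_1^N)+o_P(1)\big].\tag{S4}$$

The last term is absent if $\sigma=0$.

In Sections S3, S5, and S6, we consider a deterministic sequence of arrays with $W,W_g\to0$ and $z(0)\to(1,0,\dots)$.

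**S3. Nonresonant terms**

For real $\Omega\ne\omega_l$, Eqn. S1 gives

$$e^{i\Omega s}z_l=\frac{\mu}{2i(\Omega-\omega_l)}\Big[\frac{d}{d\tau}\big(e^{i\Omega s}z_l\big)+2i\omega_le^{i\Omega s}f_l\Big].\tag{S5}$$

**Lemma 2.** *Suppose that $\Omega$ tends to an integer $p$. Let $(\Phi_l)$ be independent of time and bounded in $\ell^2$, with $\Phi_p=0$ if $p\ge1$. If $|\chi|+|\dot\chi|\le C$, then for $\tau_1\le T$,*

$$\Big|\int_0^{\tau_1}\chi\,e^{i\Omega s}\sum_l\Phi_lz_l\,d\tau\Big|\le C\mu\Big(1+\sup_{\tau\le T}\|u^2\|\Big)\le C\mu\sqrt L.$$

*Proof.* The $\omega_l$ increase with $l$, and $\omega_l\to l$ for each fixed $l$. Hence $\omega_l\le C|\Omega-\omega_l|$ whenever $\Phi_l\neq0$. Insert Eqn. S5 and integrate the first term by parts. Then use the Cauchy–Schwarz inequality, Eqn. S2, and Bessel's inequality $\|f\|\le2\|u^2\|$. ∎

**S4. The limit equation**

For real numbers $d_k$, consider

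$$\dot b_k=-id_kb_k-\frac{ik}4\sum_{l+n=k}b_lb_n,\qquad b(0)=(1,0,\dots),\tag{S6}$$

where $l,n\in\mathbb Z$, $b_0=0$, and $b_{-k}=\bar b_k$. This is the Fourier form of Eqn. 3 when $d_k=-\kappa_0k^3+\lambda_0k\xi_k$. Adding a multiple of $k$ to $d_k$ translates $w$ and leaves every $|b_k|$ unchanged.

**Lemma 3.** *If $d_k$ grows at most polynomially, Eqn. S6 has a smooth solution on $[0,0.3]$, with $\|b\|=1$. If $|d_k+\kappa_0k^3|\le Ck^{5/4}$ with $\kappa_0>0$, the solution is global.*

*Proof.* The linear term is skew-adjoint and commutes with $\partial_\theta$, so it drops out of every Sobolev energy estimate. The usual Galerkin construction for the Burgers equation therefore applies unchanged. It gives a smooth solution that conserves $\|b\|$ and continues while $\|w_\theta\|_\infty$ is bounded.

Let $X^2=\sum_{k\ge1}k^4|b_k|^2$. We have

$$\frac d{d\tau}\int w_{\theta\theta}^2=-5\int w_\theta w_{\theta\theta}^2,\qquad\|w_\theta\|_\infty\le\frac{\pi}{\sqrt6}X.$$

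Hence $\dot X\le\frac{5\pi}{2\sqrt6}X^2$. Since $X(0)=1$, the solution exists beyond $\tau=0.3$.

For the second claim, write the equation as

$$w_\tau+ww_\theta+\kappa_0w_{\theta\theta\theta}+\partial_\theta Aw=0,$$

where $A$ is a symmetric Fourier multiplier of order $1/4$. Conservation of $\int w^2$ and $\int(\kappa_0w_\theta^2-w^3/3-wAw)$, together with interpolation, bounds $w$ in $H^1$.

When $A=0$, the KdV equation also conserves *(14)*

$$I=\int\Big(\kappa_0^2w_{\theta\theta}^2-\tfrac53\kappa_0ww_\theta^2+\tfrac5{36}w^4\Big).$$

The extra term does not affect the quadratic part of $I$, so

$$\dot I=-\int\Big(\tfrac53\kappa_0(w_\theta^2+2ww_{\theta\theta})+\tfrac59w^3\Big)\partial_\theta Aw\le C(1+X^2).$$

The $H^1$ bound also gives $X^2\le C(I+C)$. By Gronwall's inequality, $X$ stays finite. ∎

**S5. Convergence**

**Proposition 1.** *Suppose that $d_k^N\to d_k$ for every $k$ and that Eqn. S6 has a smooth solution $b$ on $[0,T]$. Then $b_k^N:=e^{ik\omega_1s}z_k$ converges to $b_k$ uniformly on $[0,T]$ for every $k$.*

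*Proof.* **Step 1: compactness.** By Eqn. S1,

$$\dot b_k^N=-id_k^Nb_k^N-2i\omega_ke^{ik\omega_1s}f_k,\qquad|f_k|\le2\|\psi_k\|_\infty\|z\|^2.$$

Each $b_k^N$ is thus Lipschitz, uniformly in $N$. Along a subsequence, $b_k^N\to c_k$ uniformly for every $k$. Let

$$\Lambda(\tau)=1-\sum_{k\ge1}|c_k|^2\ge0.$$

This is the energy that might escape to high modes.

**Step 2: the equation for $c$.** Fix $k$ and $K\ge k$. Split $u=u_-+u_+$ into modes at most $K$ and modes above $K$. Then

$$f_k=\langle g\psi_k,u_+^2\rangle+\langle g\psi_ku_-,u_-+2u_+\rangle.$$

By Lemma 1 and Eqn. S2, the first term has modulus at most $2(1-\sum_{1\le l\le K}|c_l|^2)+o(1)$. The second term, multiplied by $e^{ik\omega_1s}$, equals

$$\frac14\sum_{0<|n|\le K}b_n^Ne^{i(k-n)\omega_1s}\sum_{l\ge1}\nu_l\Gamma_{kl|n|}(z_l+\bar z_l),$$

where $\nu_l=1$ for $l\le K$ and $\nu_l=2$ otherwise. Bessel's inequality bounds $\sum_l\Gamma_{kl|n|}^2$.

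After integration in $\tau$, Lemma 2 and its complex conjugate remove all terms except $z_l$ with $l=k-n$ and $\bar z_l$ with $l=n-k$. The remaining terms converge to

$$\frac18\sum_{0<|n|\le K}\nu_{|k-n|}c_nc_{k-n}.$$

As $K\to\infty$, this tends boundedly to $\frac18\sum_nc_nc_{k-n}$. Therefore, for almost every $\tau$,

$$\dot c_k=-id_kc_k-\frac{ik}4\sum_{l+n=k}c_lc_n+kQ_k,\qquad|Q_k|\le4\Lambda.$$

**Step 3: no energy escapes.** Let $\tilde w=\operatorname{Re}\sum_{k\ge1}c_ke^{ik\theta}$ and

$$\mathcal R=\|c-b\|^2+\Lambda=2-2\operatorname{Re}\sum_{k\ge1}c_k\bar b_k.$$

The terms containing $d_k$ cancel in the derivative of each $c_k\bar b_k$. The remaining series converge because $b$ is smooth. Using $\int w^2w_\theta=0$, we obtain

$$\dot{\mathcal R}=-\frac1\pi\int_0^{2\pi}(\tilde w-w)^2w_\theta\,d\theta-2\operatorname{Re}\sum_{k\ge1}kQ_k\bar b_k\le8\Big(\sum_{k\ge1}k|b_k|\Big)\mathcal R.$$

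Since $\mathcal R(0)=0$, we have $c=b$. Every subsequential limit is the same, so the whole sequence converges. ∎

**S6. Strong detuning**

Write $d=d_2^N$ and $\epsilon=1/|d|$. Note that $\mu=2|\omega_2-2\omega_1|\epsilon=o(\epsilon)$.

**Proposition 2.** *(a) If $\epsilon\le1$, then Eqn. 4 holds for large $N$ with an absolute constant $C$.*

*(b) Suppose that $\epsilon\to0$, $\ell(0)=o(\epsilon^2)$, and $1/|d_3^N-d|=O(\epsilon)$. Then, uniformly on $[0,T]$,*

$$z_2=\frac{e^{-i\omega_2s}-e^{-2i\omega_1s}}{2d}+o(\epsilon).$$

*Proof of (a).* All constants in this part are absolute. Let $a=\operatorname{Re}z_1$ and $\gamma_k=\Gamma_{11k}$, so that $\sum\gamma_k^2\le C$. For $k\ge2$, define the response to the first mode by

$$Z_k=-\frac{\mu\omega_k\gamma_k}4\Big[\frac{z_1^2}{\omega_k-2\omega_1}+\frac{2|z_1|^2}{\omega_k}+\frac{\bar z_1^2}{\omega_k+2\omega_1}\Big].$$

Then $Z_2$ and $Z_2'$ are $O(\epsilon)$. The sequence $(Z_k)_{k\ge3}$ and its derivative have norm $O(\mu)$. Differentiating with Eqn. S1 gives

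$$Z_k'=-i\omega_kZ_k-i\mu\omega_k\gamma_ka^2+R_k,\qquad\|R\|\le C\mu\epsilon|f_1|\le C\mu\epsilon.$$

Thus $\zeta_k=z_k-Z_k$ satisfies

$$\zeta_k'=-i\omega_k\zeta_k-i\mu\omega_k\langle\psi_k,G\rangle-R_k,\qquad G=g(u^2-a^2\psi_1^2).\tag{S7}$$

Let $\eta$, $B$, and $\tilde R$ be the combinations of the $\psi_k$, $k\ge2$, with coefficients $\operatorname{Re}\zeta_k$, $\operatorname{Re}Z_k$, and $\operatorname{Re}R_k$, respectively. Put $P=a\psi_1+B$. Then $u=P+\eta$ and

$$G=G_0+2gP\eta+g\eta^2,\qquad G_0=gB(2a\psi_1+B).$$

The bounds on $Z$ give $\|B\|+\|B'\|\le C\epsilon$ and $\|B\|_\infty+\|B'\|_\infty\le C(\epsilon+\mu\sqrt L)$. Consequently,

$$\|P\|_\infty+\|P'\|_\infty\le C,\qquad\|G_0\|+\|G_0'\|\le C\epsilon.$$

Also $\|\zeta\|\le C$, so $\mu\|\eta\|_\infty=o(1)$ and $\mu\|G\|\le C(\epsilon+\|\zeta\|)$.

Eqn. S7 gives $\eta'+\tilde R=\sum_k\omega_k(\operatorname{Im}\zeta_k)\psi_k$, and hence

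$$(\|\zeta\|^2)'=-2\mu\langle\eta'+\tilde R,G\rangle-2\operatorname{Re}\sum_k\bar\zeta_kR_k.$$

Define

$$\mathcal E=\epsilon^2+\|\zeta\|^2+2\mu\langle G_0,\eta\rangle+2\mu\langle gP,\eta^2\rangle+\tfrac{2\mu}3\langle g,\eta^3\rangle.$$

The bounds above show that $\mathcal E=(1+o(1))(\epsilon^2+\|\zeta\|^2)$. The terms containing $\eta'$ cancel in its derivative, leaving

$$\mathcal E'=2\mu\langle G_0',\eta\rangle+2\mu\langle gP',\eta^2\rangle-2\mu\langle\tilde R,G\rangle-2\operatorname{Re}\sum_k\bar\zeta_kR_k\le C\mu\mathcal E.$$

Gronwall's inequality and $\|Z\|\le C\epsilon$ give Eqn. 4.

*Proof of (b).* By (a), $\ell=O(\epsilon^2)$ on $[0,T]$. Hence $f_k=\gamma_ka^2+O(\epsilon)$ for fixed $k$. Since $\gamma_1,\gamma_3\to0$, both $f_1$ and $f_3$ are $o(1)$. It follows that $b_1^N=1+o(1)$ and $R_2=o(\mu\epsilon)$. Eqn. S7 then gives

$$e^{i\omega_2s}\zeta_2(s)-\zeta_2(0)=-4i\omega_2\int_0^\tau e^{i\omega_2s}\,a\sum_{l\ge2}\Gamma_{12l}\operatorname{Re}z_l\,d\tau+o(\epsilon).$$

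Write $a=\operatorname{Re}(b_1^Ne^{-i\omega_1s})$ and apply Lemma 2 with $\Omega=\pm(\omega_2\pm\omega_1)$. Here $\|u^2\|\le C(1+\sqrt L\epsilon^2)$. Thus all terms but one contribute $O(\mu+\mu\sqrt L\epsilon^2)=o(\epsilon)$.

The exception is a bounded multiple of $\int\overline{b_1^N}\,e^{i(\omega_1+\omega_2)s}z_3\,d\tau$. By Eqn. S5 and integration by parts, its modulus is at most

$$\frac{C}{|d_3^N-d|}\sup_{\tau\le T}\big(|z_3|+|f_3|\big)=o(\epsilon).$$

Therefore $\zeta_2=e^{-i\omega_2s}\zeta_2(0)+o(\epsilon)$. Finally, $\omega_2\gamma_2\to1$ gives $Z_2=-e^{-2i\omega_1s}/(2d)+o(\epsilon)$, and $z_2(0)=o(\epsilon)$. Adding $\zeta_2$ and $Z_2$ proves the claim. ∎

**S7. Proofs of Theorems 1 and 2 and the Corollary**

By Skorokhod's representation theorem, we may couple the arrays for different $N$ so that the following quantities converge almost surely: the $\xi_k^N$, $W$, $W_g$, the errors in Eqn. S4, and the initial errors. Given these quantities, we draw each array from its conditional distribution. The deterministic results then apply to almost every sequence.

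*Theorem 1.* Eqn. S4 gives

$$d_k^N\to-\kappa_0(k^3-k)+\lambda_0k(\xi_k-\xi_1).$$

Almost surely $\xi_k=O(k^{1/4})$, so Lemma 3 applies. If $\kappa_0=\lambda_0=0$, the method of characteristics gives a smooth solution for $\tau<1$. Proposition 1 and Eqn. S3 complete the proof.

*Theorem 2.* Since $\kappa$ is bounded,

$$\lambda^{-1}(d,\ d_3^N-d)\to(2\xi_2-2\xi_1,\ 3\xi_3-2\xi_2-\xi_1).$$

Both limits are almost surely nonzero, so Proposition 2 applies. Part (a) follows with Eqns. S2 and S3. For part (b), use $(\omega_2-2\omega_1)s=d\tau$. Since $|d|T\to\infty$, the maximum of $\tilde e_2$ is $(1+o(1))d^{-2}$, which gives Eqn. 5.

*Corollary.* Here $\kappa_0>0$, and $\lambda$ is asymptotic to a positive constant times $\sigma N^{3/2}$.

For the KdV solution with $\lambda_0=0$, Eqn. S6 gives $|b_2|^2=\tau^2/4+O(\tau^3)$. Thus $|b_1(\tau_1)|^2<1-\rho$ for some $\tau_1,\rho>0$. Smooth spatially periodic solutions of KdV are almost periodic in time *(15)*. Hence $|b_1(\tau_2)|^2>1-\delta$ for some $\tau_2>\tau_1$. Take $T\ge\tau_2$. Theorem 1 gives case 1, and Theorem 2 gives case 3.

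For case 2, there is a $K$ such that recurrence occurs whenever $N\ge K$ and the following quantities are below $1/K$: $W$, $W_g$, the initial error, and $|d_k^N+\kappa_0(k^3-k)|$ for $k\le K$. Otherwise, a sequence of counterexamples would contradict Proposition 1. By Eqn. S4 and the positivity of Gaussian densities, this event has positive limiting probability.

Similarly, for any fixed $d_*$, the event $|d|>d_*$ has positive limiting probability. If $d_*$ is large, Proposition 2(a) keeps $e_1$ above $1-\rho$ on $[0,T]$ on this event, apart from a set of vanishing probability. ∎

**S8. Proof of Theorem 3**

All $o(1)$ terms here are in probability. Let $M=\|u(0)\|^2$ and $\chi=-\psi_2^0$. For (I),

$$hu_j(0)=(t_{j+1}-t_j)\sin(jh)+O(h),$$

where $h=o(\sigma)$ and $\operatorname{Var}t_j\asymp\sigma^2$. The law of large numbers for bounded 1-dependent variables gives

$$M=(2+o(1))\frac{\operatorname{Var}t_j}{h^2},\qquad\langle\chi,u(0)^2\rangle=\Big(\frac12+o(1)\Big)M.$$

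In particular, $\mu M\asymp\sigma^2N$ and $\mu^2M\le C$.

We will choose small constants $s_0,c_1\in(0,1)$ and a large constant $K$. Below, $C$ is independent of all three. Suppose that throughout $0\le s\le s_0$,

$$\mu\|u\|_\infty\le c_1,\qquad\sum_{k\le K}|z_k|^2\le c_1^2(\mu M)^2.\tag{S8}$$

Conservation of energy gives $\|z\|^2\le CM$. Since $\omega_{K+1}\ge K$ for large $N$,

$$\|y\|^2\le2\sum_k\frac{|z_k|^2}{\omega_k^2}\le C(c_1+K^{-1})^2M.$$

Put $\mathcal F=u+\mu u^2$. The local energy satisfies

$$\Big(m_jv_j^2+u_j^2+\tfrac{2\mu}3u_j^3\Big)'=\frac2h\big(\mathcal F_jv_{j+1}-\mathcal F_{j-1}v_j\big).$$

Sum this identity against $\chi$ and use $|D\chi|\le2$ to obtain

$$\langle\chi,mv^2+u^2\rangle\ge\Big(\frac12-Cs_0-Cc_1-o(1)\Big)M.$$

We also have the virial identity

$$\langle\chi my,v\rangle'=\langle\chi,mv^2\rangle-\langle D(\chi y),\mathcal F\rangle=\langle\chi,mv^2-u^2\rangle+O\big((c_1+K^{-1})M\big).$$

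Here $|\langle\chi my,v\rangle|\le C(c_1+K^{-1})M$. Integrating the last two displays and subtracting gives

$$\int_0^{s_0}\langle\chi,u^2\rangle\,ds\ge\Big(\frac{s_0}4-C(s_0^2+c_1+K^{-1})-o(1)\Big)M.$$

By Lemma 1, $f_2=-\langle\chi,u^2\rangle+o(M)$. Also, $e^{i\omega_2s}=1+O(s_0)$ and $\omega_2\ge1$. Eqns. S1 and S8 now imply

$$2c_1\ge\frac{|e^{i\omega_2s_0}z_2(s_0)-z_2(0)|}{\mu M}\ge\frac{s_0}4-C(s_0^2+c_1+K^{-1})-o(1).$$

This is impossible if we first choose $s_0$ small and then choose $c_1$ and $1/K$ much smaller.

Thus, with probability tending to one, Eqn. S8 fails before time $t=s_0/h\le L$. The solution exists until then because $u$ is bounded. Consider the first time at which either bound is reached or exceeded. If it is the first bound, then $\alpha\max_j|r_j|=\mu\|u\|_\infty\ge c_1$. If it is only the second, Eqn. S3 converts $|z_k|$ to $\sqrt{e_k}$ with error

$$O(W\sqrt M)=O_P(\sigma^2\sqrt N)=o_P(\mu M).$$

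This gives $\sum_{k\le K}e_k\ge c\,\sigma^4N^2$. ∎
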